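\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\setlist{topsep=3pt,itemsep=4pt}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\algt}{\mathfrak{t}}
\newcommand{\tZ}{\algt_{\Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Rplus}{\R_{\geq 0}}
\newcommand{\lh}{\hat{\lambda}}
\newcommand{\intQ}{\mathring{Q}}
\newcommand{\intU}{\mathring{U}}
\newcommand{\intM}{\mathring{M}}

\begin{document}

\title[Locally standard torus actions]
{Classification of locally standard torus actions by averaging}
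\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon and Kuroki classified locally standard actions of a torus $T$,
up to equivariant diffeomorphism, by the quotient manifold-with-corners,
its unimodular labelling, and a Chern class.
We give a short proof of their theorem.
We show that every isomorphism between the free parts of two actions
with the same labelled quotient extends after a gauge transformation,
which is obtained by averaging local gauge transformations
with a partition of unity.
This gives uniqueness, and a second average gives existence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%===========================================
\section{Introduction}
%===========================================
\label{sec:intro}

The purpose of this paper is to give a short proof of the Karshon--Kuroki
classification \cite{KK} of locally standard actions of a torus $T$.
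We describe the result and the method here, and leave the precise
formulations to Section~\ref{sec:defs}.

A locally standard $T$-manifold $M$ is modelled, near each orbit,
on $\C^n \times \T^{d-n} \times \R^m$, where $T \cong \T^d$ rotates
the first $d$ coordinates. It has three invariants.
\begin{itemize}
\item The manifold-with-corners $Q = M/T$.
\item The \emph{unimodular labelling}, which records the circle stabilizer
over each facet of $Q$.
\item The \emph{Chern class}, which records the principal bundle $\intM$
that the free orbits form over the interior $\intQ$.
\end{itemize}

\begin{theorem}[{Karshon--Kuroki \cite[Theorem~1.1]{KK}}] \label{thm:main0}
The maps between quotients of locally standard $T$-manifolds that are induced by
equivariant diffeomorphisms are exactly the diffeomorphisms that
preserve the labellings and the Chern classes.
Every manifold-with-corners $Q$, with any unimodular labelling and any class in
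$H^2(Q;\tZ)$, is realized by a locally standard $T$-manifold.
\end{theorem}

\begin{proof}[Pointer to proof]
The detailed statement is Theorem~\ref{thm:main}. We deduce it from
Propositions~\ref{p:correct} and~\ref{p:complete}, which are proved in
Sections~\ref{sec:uniqueness} and~\ref{sec:existence}.
\end{proof}

Over $\intQ$, the theorem is the classification of principal bundles,
so the whole problem is to reach the boundary.
An isomorphism $\Phi \colon \intM \to \intM'$ of free parts
usually does not extend. Near any given point of $Q$, however,
it does extend once we multiply it by $\exp \xi$, for a suitable function $\xi$
on the interior with values in the Lie algebra of $T$.
This correction may be badly singular at the boundary,
but any two such corrections differ by a function that is smooth up to the boundary.
So corrections can be patched with a partition of unity, just as connections can.
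This proves \emph{uniqueness}.
It also supplies isomorphisms between local models over their overlaps,
and one more average makes these isomorphisms compatible.
This proves \emph{existence}.

Karshon and Kuroki pass through principal bundles over all of $Q$.
They build a cutting functor and a simultaneous radial blowup functor,
give the resulting spaces smooth structures, and show that the two functors
are inverse to each other \cite[\S\S 7--13]{KK}.
Earlier, Wiemeler \cite{Wi} obtained uniqueness when $M \to Q$ has a section,
by making the section ``regular'' one face at a time.
We need no cutting, no blowup, no regular sections, and no induction over faces.
We also never compute the transition map between charts that use
different splittings of $T$, which is the main calculation in~\cite{KK}.
Our two local lemmas are versions of results of
Haefliger--Salem \cite{HS} and Wiemeler \cite{Wi}, and we prove both.
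What we add is the passage from these lemmas to the full theorem.

Section~\ref{sec:examples} illustrates the method.
Section~\ref{sec:defs} contains the statements and lists the classical facts
that we use, and Section~\ref{sec:invariants} shows that the invariants are well defined.
The classification itself takes up
Sections~\ref{sec:local}--\ref{sec:existence}.
Section~\ref{sec:literature} compares it with earlier arguments.

%===========================================
\section{Examples}
%===========================================
\label{sec:examples}

\begin{example}
Let $T = \T^2$ act on $M = \C \times S^1$. The quotient is $[0,\infty)$,
with coordinate $s = |z|^2$. The bundle automorphisms of $\intM$ are the maps
$$ (z,w) \mapsto (e^{ia(s)} z,\, e^{ib(s)} w), $$
with $a$ and $b$ real and smooth for $s>0$.
For $(a,b) = (0,1/s)$ there is no continuous extension to~$M$.
For $(a,b) = (\sqrt{s},0)$ there is a continuous extension, but it is not smooth.
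By Lemma~\ref{l:gauge}, the map extends to a diffeomorphism exactly when $a$ and $b$
are smooth up to $s=0$.
\end{example}

\begin{example}
Let $Q = [0,1]$, with any labels at its endpoints.
Over each of $[0,1)$ and $(0,1]$ we have a model,
the product of an open disc with $\T^{d-1}$.
Identifying both free parts with $(0,1) \times T$ glues the models
to a $T$-manifold with quotient $Q$.
No correction is needed, because the overlap misses the boundary.
For a polygon, the overlaps of charts meet the boundary,
and the identifications have to be corrected before we can glue.
\end{example}

%===========================================
\section{Definitions and statements}
%===========================================
\label{sec:defs}

We use the terminology of \cite{KK}.
Manifolds, with or without corners, are smooth, Hausdorff, and second countable.
They need not be compact or connected.

Fix a $d$-dimensional torus $T$, with Lie algebra $\algt$ and
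\textbf{integral lattice} $\tZ = \ker(\exp)$.
A basis $\eta_1,\ldots,\eta_d$ of $\tZ$ identifies $T$ with $\T^d = (S^1)^d$, by
\begin{equation} \label{splitting}
 \exp(a_1\eta_1 + \cdots + a_d\eta_d) \mapsto
 (e^{2\pi i a_1},\ldots,e^{2\pi i a_d}).
\end{equation}
A \textbf{label} is a primitive element of $\tZ$ up to sign.
Labels correspond to circle subgroups of~$T$, by $\pm\eta \mapsto \exp(\R\eta)$.

\begin{definition}
A manifold $M$ with a smooth $T$-action is \textbf{locally standard} if
the stabilizer $H$ of every point $p$ is a subtorus, and the real
$H$-representation $T_pM$ is the sum of a trivial representation and
of complex lines whose weights form a basis of the weight lattice of~$H$.
These \textbf{non-zero isotropy weights} are determined up to order and signs.
\end{definition}

A \textbf{manifold-with-corners} $Q$ has charts
$(s,x) \colon U \to \calO$ onto open subsets of $\Rplus^n \times \R^m$.
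A function on $\calO$ is smooth if it has local smooth extensions to
open subsets of $\R^{n+m}$.
The \textbf{depth} of a point is the number of the coordinates
$s_1,\ldots,s_n$ that vanish at it.
For an open set $U \subset Q$, we write $\intU$ for its
\textbf{interior}, the set of its points of depth zero.

\begin{definition}
A \textbf{unimodular labelling} $\lh$ on $Q$ assigns a label to each point
of depth one, in such a way that $Q$ is covered by unimodular charts.
A \textbf{unimodular chart} is a chart $(s,x)$ with $n \leq d$,
together with a basis $\eta_1,\ldots,\eta_d$ of $\tZ$, such that
$\lh = \pm\eta_j$ at the depth one points of $\{s_j=0\}$, for $j=1,\ldots,n$.
\end{definition}

The next lemma, proved in Section~\ref{sec:invariants}, defines the invariants.

\begin{lemma} \label{l:invariants}
Let $M$ be a locally standard $T$-manifold, with quotient map
$\pi \colon M \to Q = M/T$.
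\begin{enumerate}
\item
The space $Q$ has a unique manifold-with-corners structure whose smooth functions
are the functions $f$ for which $f \circ \pi$ is smooth.
\item
The stabilizers over the points of depth one are circles, and their labels
form a unimodular labelling $\lh_M$.
\item
The set $\intM = \pi^{-1}(\intQ)$ is the union of the free orbits.
It is dense in $M$ and is a principal $T$-bundle over $\intQ$.
Its Chern class is the restriction of a unique class $c_M \in H^2(Q;\tZ)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem~3.15]{KK}}] \label{thm:main} \
\begin{enumerate}
\item
Let $M$ and $M'$ be locally standard $T$-manifolds.
\begin{enumerate}
\item \label{main:descends}
Every equivariant diffeomorphism $M \to M'$ induces a diffeomorphism
$\psi \colon M/T \to M'/T$ with
$\lh_{M'} \circ \psi = \lh_M$ and $\psi^* c_{M'} = c_M$.
\item \label{main:lifts}
Every diffeomorphism $\psi \colon M/T \to M'/T$ with these two properties
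is induced by an equivariant diffeomorphism $M \to M'$.
\end{enumerate}
\item \label{main:exists}
Given a manifold-with-corners $Q$, a unimodular labelling $\lh$ on $Q$,
and $c \in H^2(Q;\tZ)$, there are a locally standard $T$-manifold $M$
and a diffeomorphism $\psi \colon M/T \to Q$ with
$\lh \circ \psi = \lh_M$ and $\psi^* c = c_M$.
\end{enumerate}
\end{theorem}

Besides partitions of unity, we use four classical facts.
The first three are already needed to define the invariants.
The fourth is the case of free actions.

\begin{enumerate}[label=(F\arabic*)]
\item \label{F:slice}
\emph{The slice theorem} \cite{koszul}.
If a point $p$ of a $T$-manifold $M$ has stabilizer $H$, and $V = T_pM/T_p(T \cdot p)$,
then there is an equivariant diffeomorphism from an invariant neighbourhood of $p$
onto an invariant open subset of $T \times_H V$ that takes $p$ to $[1,0]$.

\item \label{F:whitney}
\emph{Even functions} \cite{whitney,Sc}.
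A smooth function $f(y,x)$ on $\R^n \times \R^m$ that is even in each $y_j$
equals $g(y_1^2,\ldots,y_n^2,x)$ for some smooth function $g$ on $\R^n \times \R^m$.

\item \label{F:interior}
For a manifold-with-corners $Q$, the inclusion $\intQ \to Q$ is a homotopy
equivalence.\footnote{Take a locally finite partition of unity $\rho_1,\rho_2,\ldots$,
where $\rho_i$ has compact support in a chart onto a whole $\Rplus^n \times \R^m$.
Let $h_i^t \colon Q \to Q$ add $t\rho_i$ to each $s_j$ in this chart
and be the identity elsewhere. The locally finite composition
$h_1^t \circ h_2^t \circ \cdots$ preserves $\intQ$, is the identity for $t=0$,
and maps $Q$ into $\intQ$ for $t=1$.}

\item \label{F:chern}
For a manifold $B$ without boundary, the Chern class is a bijection, natural in $B$,
from isomorphism classes of smooth principal $T$-bundles over $B$ to $H^2(B;\tZ)$.
(See \cite{Ko} for circle bundles, and apply this to each factor of $T$.)
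\end{enumerate}

For the proof, it is convenient to hold the labelled quotient fixed.

\begin{definition}
Fix a manifold-with-corners $Q$ with a unimodular labelling $\lh$.
A \textbf{$T$-manifold over $Q$} is a locally standard $T$-manifold $M$
with an invariant map $\pi \colon M \to Q$ that induces a
diffeomorphism $M/T \to Q$ carrying $\lh_M$ to $\lh$.
An \textbf{isomorphism} of $T$-manifolds over $Q$ is an equivariant diffeomorphism
that commutes with the maps to $Q$.
\end{definition}

For $U \subset Q$ open, $M|_U := \pi^{-1}(U)$ is a $T$-manifold over $U$.
Over $\intQ$ we get principal bundles and their usual isomorphisms.
A smooth function $\xi \colon \intQ \to \algt$ acts on every principal
$T$-bundle over $\intQ$ by the automorphism
$$ e^{\xi} \colon p \mapsto \exp\big(\xi(\pi(p))\big) \cdot p . $$
We have $e^\xi e^{\xi'} = e^{\xi+\xi'}$, and $\Phi e^\xi = e^\xi \Phi$
for every isomorphism $\Phi$.

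We say that an isomorphism $\intM \to \intM'$ \textbf{extends} if it is the
restriction of an isomorphism $M \to M'$, and that $\xi$ \textbf{extends}
if it is the restriction of a smooth function $Q \to \algt$.
By density, extensions are unique. So local extensions agree on overlaps,
and both properties can be checked locally on $Q$.

\begin{proposition} \label{p:correct}
Let $M$ and $M'$ be $T$-manifolds over $Q$, and let
$\Phi \colon \intM \to \intM'$ be an isomorphism.
Then there is a smooth function $\xi \colon \intQ \to \algt$
such that $e^\xi \Phi$ extends.
\end{proposition}

\begin{proposition} \label{p:complete}
Every principal $T$-bundle over $\intQ$ is isomorphic to $\intM$
for some $T$-manifold $M$ over $Q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, from Lemma~\ref{l:invariants}
and the two propositions]
An equivariant diffeomorphism matches up the invariant smooth functions,
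the stabilizers, and the bundles of free orbits.
By Lemma~\ref{l:invariants}, this gives \eqref{main:descends}.

For \eqref{main:lifts}, use $\psi$ to regard both $M$ and $M'$ as $T$-manifolds
over $Q = M'/T$. The bundles $\intM$ and $\intM'$ have the same Chern class,
so by \ref{F:chern} they are isomorphic.
Proposition~\ref{p:correct} then gives an isomorphism $M \to M'$ over $Q$,
which is a lift of $\psi$.

For \eqref{main:exists}, use \ref{F:chern} to choose a principal bundle over $\intQ$
with Chern class $c|_{\intQ}$, and apply Proposition~\ref{p:complete}.
\end{proof}

%===========================================
\section{The invariants}
%===========================================
\label{sec:invariants}

The material of this section is standard; compare \cite[\S 2]{Wi} and
\cite[\S\S 5--6]{KK}.

Given a basis $\eta_1,\ldots,\eta_d$ of $\tZ$, the torus $T$ acts through
\eqref{splitting} on the \textbf{model} $\C^n \times \T^{d-n} \times \R^m$.
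We write its points as $(z,x) = (z_1,\ldots,z_d,x)$, where $|z_j| = 1$ for $j>n$.
The stabilizer of $(z,x)$ is the product of the circles $\exp(\R\eta_j)$
for which $z_j=0$. Each of these circles rotates only its own coordinate,
so the model is locally standard. The map
$$ \theta(z,x) = (|z_1|^2,\ldots,|z_n|^2,x) $$
is a proper surjection onto $\Rplus^n \times \R^m$ whose fibres are the orbits,
so it is a topological quotient map.
Moreover, for a function $f$ on an open set $\calO \subset \Rplus^n \times \R^m$,
\begin{equation} \label{descent}
 f \text{ is smooth} \quad \Longleftrightarrow \quad f \circ \theta \text{ is smooth.}
\end{equation}
For the nontrivial implication, multiply $f$ by a bump function to reduce to
$\calO = \Rplus^n \times \R^m$. Then restrict $f \circ \theta$ to the set where
$z_1,\ldots,z_n$ are real and $z_{n+1} = \cdots = z_d = 1$, and apply \ref{F:whitney}.

Let $\pi \colon M \to Q$ be the quotient map of a locally standard $T$-manifold.
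We identify functions on open subsets of $Q$ with their pullbacks to $M$.
A \textbf{$T$-chart} over an open set $U \subset Q$, for the basis
$\eta_1,\ldots,\eta_d$, is an equivariant diffeomorphism
$$ (z,x) \colon \pi^{-1}(U) \to \theta^{-1}(\calO) $$
onto an open subset of a model.
With $s_j = |z_j|^2$ for $j \leq n$, it gives a homeomorphism $(s,x) \colon U \to \calO$.
The $T$-chart is \textbf{centred} at $q$ if $(s,x)(q) = 0$.

\begin{lemma} \label{l:charts}
Let $p \in M$ have stabilizer $H$. Take its non-zero isotropy weights in any order
and with any signs, and let $\eta_1,\ldots,\eta_n$ be the dual basis
of the integral lattice of $H$.
This list can be completed to a basis of $\tZ$,
and for every such completion there is a $T$-chart centred at $\pi(p)$.
\end{lemma}

\begin{proof}
The integral lattice of $H$ is the intersection of $\tZ$ with a subspace,
so it is a direct summand, and completions exist.
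Given one, let $K \cong \T^{d-n}$ be the subtorus whose Lie algebra is spanned by
$\eta_{n+1},\ldots,\eta_d$. Then $T = H \times K$.
Since $T$ is abelian, $H$ acts trivially on $T_p(T \cdot p)$.
So in \ref{F:slice} we have $V \cong \C^n \times \R^m$, with the standard action
of $H \cong \T^n$, and $T \times_H V \cong \C^n \times K \times \R^m$ is the model.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:invariants}]
As a quotient of a manifold by a compact group, $Q$ is Hausdorff and second countable.
By Lemma~\ref{l:charts}, it is covered by the maps $(s,x)$ that come from $T$-charts.
By \eqref{descent}, a locally defined function is smooth in such coordinates
if and only if its pullback to $M$ is smooth.
In particular, the coordinates of each of these charts are smooth in every other one,
so we have an atlas with the required smooth functions.
A manifold-with-corners structure is determined by its smooth functions,
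so (1) holds.

The description of the stabilizers in the model shows that these charts
are unimodular, which gives (2). It also shows that the free orbits are those
over $\intQ$ and that their union is dense.
A free action of a compact group defines a principal bundle,
and the last assertion of (3) follows from \ref{F:interior}.
\end{proof}

%===========================================
\section{Isomorphisms, locally}
%===========================================
\label{sec:local}

From now on, $Q$ is a manifold-with-corners with a unimodular labelling $\lh$.

Both lemmas of this section come from Hadamard's lemma:
if $(s,x)$ is a chart on $U$, and a smooth function $f \colon U \to \C$ vanishes
on $\{s_j=0\}$, then $f = s_j g$ with $g$ smooth on $U$.
Indeed, $g = f/s_j$ where $s_j>0$, and near each point of $\{s_j=0\}$ we have
$g = \int_0^1 \frac{\partial f}{\partial s_j}(s_1,\ldots,ts_j,\ldots,s_n,x)\,dt$.

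\begin{lemma} \label{l:local}
Let $M$ and $M'$ be $T$-manifolds over $Q$. Then every $q \in Q$ has an open
neighbourhood $U$ such that $M|_U$ and $M'|_U$ are isomorphic.
\end{lemma}

\begin{proof}
A $T$-chart centred at $q$ shows that the elements $\pm\eta_1,\ldots,\pm\eta_n$
of Lemma~\ref{l:charts} are exactly the values that $\lh$ takes in every
neighbourhood of $q$. So they are the same for $M$ and $M'$.
By that lemma, there are $T$-charts $(z,x)$ on $M$ and $(z',x')$ on $M'$,
centred at $q$, \emph{for the same basis} and with the same $n$.
Restrict them to a common neighbourhood $U$ of $q$.

For $j \leq n$, the functions $s_j$ and $s_j'$ have the same zero set:
the closure in $U$ of the set of points of $U$ labelled $\pm\eta_j$.
By Hadamard's lemma, $s_j' = h_j s_j$ and $s_j = h_j' s_j'$
with $h_j$ and $h_j'$ smooth. We have $h_j \geq 0$ and $h_j h_j' = 1$ on $\intU$,
hence on $U$, so $h_j$ is positive. For $j>n$, put $h_j = h_j' = 1$.
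Define $F \colon M|_U \to M'|_U$ by
$$ z_j' \circ F = \sqrt{h_j}\, z_j \quad (1 \leq j \leq d),
   \qquad\quad x' \circ F = x' \circ \pi . $$
At a point of $M$ over $u \in U$, the right hand sides form a point of the model
whose image under $\theta$ is $(s',x')(u)$, so they do define a point of $M'$ over $u$.
The map $F$ is smooth and equivariant, and exchanging the roles of $M$ and $M'$
gives its inverse.
\end{proof}

\begin{lemma} \label{l:gauge}
Let $M$ be a $T$-manifold over $Q$, and let $\xi \colon \intQ \to \algt$ be smooth.
Then the automorphism $e^\xi$ of $\intM$ extends if and only if $\xi$ extends.
\end{lemma}

\begin{proof}
If $\xi$ extends, the formulas for $e^{\xi}$ and $e^{-\xi}$ define
mutually inverse automorphisms of $M$.

Conversely, suppose that $e^\xi$ extends to $F \colon M \to M$.
It is enough to extend $\xi$ over an open set $U$ that carries a $T$-chart $(z,x)$
with $\calO$ convex. Write $\xi = \sum_j a_j \eta_j$ in the basis of this chart.
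For each $j$, the function $\bar z_j \cdot (z_j \circ F)$ is smooth and invariant,
so it is a smooth function on $U$. It vanishes where $z_j$ does. Therefore
$$ \bar z_j \cdot (z_j \circ F) = |z_j|^2 \, g_j $$
for a smooth function $g_j \colon U \to \C$; this is Hadamard's lemma for $j \leq n$
and is trivial for $j>n$.
On $\intU$ we have $g_j = e^{2\pi i a_j}$, so $|g_j| = 1$ on $U$.
As $U$ is contractible, $g_j = e^{2\pi i b_j}$ for a smooth $b_j \colon U \to \R$.
As $\intU$ is connected, $a_j - b_j$ is constant on it. So $a_j$ extends over $U$.
\end{proof}

%===========================================
\section{Correcting isomorphisms: uniqueness}
%===========================================
\label{sec:uniqueness}

In this section and the next, $(U_i)$ denotes a countable cover of $Q$
by domains of unimodular charts with convex images.
These can be chosen as small as we like, and each $\intU_i$ is contractible.
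We write $U_{ij}$ and $U_{ijk}$ for the double and triple intersections,
about which we assume nothing.
We fix a smooth locally finite partition of unity $(\rho_k)$ on $Q$ with
$\operatorname{supp} \rho_k \subset U_k$.
A product with $\rho_k$ is understood to be zero outside $U_k$.

\begin{proof}[Proof of Proposition~\ref{p:correct}]
By Lemma~\ref{l:local}, we can choose the cover so that there are isomorphisms
$F_i \colon M|_{U_i} \to M'|_{U_i}$.
Over $\intU_i$, the bundle isomorphisms $F_i$ and $\Phi$ differ by a smooth map
$\intU_i \to T$, which has a logarithm because $\intU_i$ is contractible. Thus,
over $\intU_i$,
$$ F_i = e^{\xi_i} \Phi \qquad \text{for some smooth }
   \xi_i \colon \intU_i \to \algt . $$
The automorphism $e^{\xi_k - \xi_i} = F_k F_i^{-1}$ extends over $U_{ik}$.
By Lemma~\ref{l:gauge}, so does the function $\xi_k - \xi_i$. Put
$$ \xi = \sum_k \rho_k \, \xi_k \ \colon \ \intQ \to \algt . $$
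Then $\xi - \xi_i = \sum_k \rho_k (\xi_k - \xi_i)$ extends over $U_i$.
Hence $e^\xi \Phi = e^{\xi - \xi_i} F_i$ extends over every $U_i$,
and therefore over $Q$.
\end{proof}

%===========================================
\section{Completing bundles: existence}
%===========================================
\label{sec:existence}

\begin{proof}[Proof of Proposition~\ref{p:complete}]
Let $P$ be a principal $T$-bundle over $\intQ$.
The unimodular chart $U_i \to \calO_i$, with its basis, makes the open subset
$M_i = \theta^{-1}(\calO_i)$ of the model into a $T$-manifold over $U_i$.
Since $\intU_i$ is contractible, by \ref{F:chern} there are isomorphisms
$$ \Phi_i \colon P|_{\intU_i} \to \intM_i . $$
We will correct them so that their transition maps extend.

Proposition~\ref{p:correct}, applied over $U_{ij}$, gives smooth functions
$\xi_{ij} \colon \intU_{ij} \to \algt$ such that
$$ G_{ij} := e^{\xi_{ij}} \Phi_i \Phi_j^{-1} $$
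extends over $U_{ij}$.
Then $G_{ik} G_{jk}^{-1} G_{ij}^{-1} = e^{\xi_{ik} - \xi_{jk} - \xi_{ij}}$
extends over $U_{ijk}$. By Lemma~\ref{l:gauge}, so does the function
$\xi_{ik} - \xi_{jk} - \xi_{ij}$. Put
$$ \xi_i = \sum_k \rho_k \, \xi_{ik} \ \colon \ \intU_i \to \algt
   \qquad \text{and} \qquad \Psi_i = e^{\xi_i} \Phi_i . $$
Then $\xi_i - \xi_j - \xi_{ij} = \sum_k \rho_k (\xi_{ik} - \xi_{jk} - \xi_{ij})$
extends over $U_{ij}$. Hence
$\Psi_i \Psi_j^{-1} = e^{\xi_i - \xi_j - \xi_{ij}} G_{ij}$
extends to an isomorphism
$$ F_{ij} \colon M_j|_{U_{ij}} \to M_i|_{U_{ij}} . $$
The identities $F_{ii} = \mathrm{Id}$ and $F_{ij} F_{jk} = F_{ik}$ hold
on the free orbits, so by density they hold everywhere.

Glue the $M_i$ along the $F_{ij}$. We obtain a $T$-space $M$ with a continuous map
$\pi \colon M \to Q$, covered by countably many smoothly compatible
open sets $\pi^{-1}(U_i) = M_i$. So $M$ is second countable.
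It is Hausdorff, because two points either have different images in $Q$
or lie in a common $M_i$.
The remaining conditions for $M$ to be a $T$-manifold over $Q$ are local on $Q$,
and they hold for each $M_i$.
Finally, since $F_{ij} \Psi_j = \Psi_i$, the maps $\Psi_i$ fit together to
an isomorphism $P \to \intM$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

%===========================================
\section{Relations with the literature}
%===========================================
\label{sec:literature}

We begin with the sources of our ingredients.

\begin{remark}
Lemma~\ref{l:gauge} is a form of the statement, due to Haefliger and Salem
\cite[Theorem~3.1]{HS}, that an orbit-preserving equivariant diffeomorphism
is given by a smooth invariant map to~$T$.
For the local models, see also \cite[Theorem~2.7]{Wi} and
\cite[Proposition~12.3]{KK}; the latter follows Bredon \cite[Chapter~VI, \S 5]{Br}.
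The rescaling by $\sqrt{h_j}$ in Lemma~\ref{l:local} appears in
\cite[Theorem~2.7]{Wi} and \cite[Proposition~9.3]{KK}.
Our two averages are the usual formulas for the vanishing of
\v{C}ech cohomology with coefficients in smooth functions \cite[\S 8]{BT},
applied here to functions that are singular along the boundary.
\end{remark}

Next, we compare the global arguments.

\begin{remark}
The closest precedent for Proposition~\ref{p:correct} is \cite[Theorem~3.3]{Wi}.
There, a section over the interior is perturbed until it extends,
by induction over the faces and with a tubular neighbourhood of each face.
Karshon and Kuroki remark in \cite[\S 1]{KK} that the general theorem could be obtained
by repeating the classification of principal bundles with Wiemeler's
regular sections in place of local trivializations.
That route requires regularity to be independent of the chart,
also between charts with different $n$ and different splittings of $T$;
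see \cite[Remark~14.3]{KK}.
In our proof, Lemma~\ref{l:local} involves one splitting and
Lemma~\ref{l:gauge} involves one chart.
Models with different splittings do overlap in Section~\ref{sec:existence},
but there the maps between them come from Proposition~\ref{p:correct}.
The classification of principal bundles is not repeated;
it is applied to the ordinary manifold $\intQ$.
\end{remark}

\begin{remark}
The strategy of proving local uniqueness and then identifying the local automorphisms
is familiar from \cite{HS} and, in symplectic geometry, from \cite{LT,KL}.
Through sheaf cohomology, it measures the difference between two locally isomorphic
actions by a class in $H^2(Q;\tZ)$; see also \cite[\S 3]{CW}.
To reach Theorem~\ref{thm:main} in that way, one must still produce
one action over $Q$, and relate the difference class to the free parts.
Starting from the free part takes care of both points, and leaves only
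linear problems for $\algt$-valued functions.
\end{remark}

\begin{remark}
Karshon and Kuroki also prove that their cutting functor is an equivalence
of categories. This is their tool for the classification, and it has uses of its own;
for instance, Wei \cite{Wei} relies on the description of $M$ as a cut space.
We neither use nor reprove that equivalence.
We do recover the consequence recorded in \cite[Remark~3.19]{KK}:
two lifts of the same $\psi$ differ by a smooth map from the quotient to $T$.
Indeed, they differ by such a map over the interior,
and its logarithms on the sets $\intU_i$ extend by Lemma~\ref{l:gauge}.
\end{remark}

\begin{remark}
Unimodular labellings are the characteristic functions of Davis and
Januszkiewicz \cite{DJ}. For classifications up to equivariant homeomorphism,
see \cite{DJ}, Yoshida \cite{Yo}, and Koike--Kuroki \cite{KoK}.
\end{remark}

\end{document}
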